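\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{The degree of generalized Igusa equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Geemen obtained equations for the universal Kummer variety from generalized Igusa equations, and he suggested that there might be quartic ones in every dimension $g\geq 2$. We prove that they exist exactly for $g=2,3,4$, and that the least degree of a generalized Igusa equation grows exponentially with $g$. By a different construction we find an equation of degree $16$ for the moduli space in genus six, equations of bidegree $(10,6)$ for the universal Kummer variety for $g=3,4,5$, and non-zero modular forms of weight $8$ which vanish on Jacobians up to genus seven.
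\end{abstract}

\maketitle

\section*{Introduction}
The five Heisenberg invariant quartics in four variables satisfy one relation, the Igusa quartic, and its gradient gives the equation of the universal Kummer surface. In \cite{vG}, van Geemen called any relation between the invariant quartics in $2^g$ variables a generalized Igusa equation. He showed that such a relation of degree $d$ yields equations of bidegree $(4d-4,4)$ for the universal Kummer varieties in genus $g$ and $g+1$. It also yields an equation of degree $4d$ for the moduli space in genus $g+1$.

With a computer he found that the spaces of generalized Igusa quartics have dimension $27$ and $510$ for $g=3$ and $g=4$. He left their existence for larger $g$ open. On the basis of representation theory he proposed the dimension
$$
\tfrac{2}{9}(2^g+1)(2^g-1)(2^{g-1}+1)(2^{g-3}-1)
$$
for all $g\geq4$, see \cite[3.9]{vG}.

We settle this question for every $g$. In Theorem \ref{thmA} we prove that {\em there are no generalized Igusa quartics for any $g\geq 5$}. The proof takes the number $510$ from \cite{vG} and needs no further machine computation. No other bounded degree works either. If $d(g)$ is the least degree of a generalized Igusa equation, then Theorem \ref{thmB} gives
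$$
\tfrac14\, 2^{2g/5}\;<\;d(g)\;\leq\;2^{2g/3},
$$
where the lower bound holds for all $g\geq2$ and the upper bound for $g\geq 13$.

So the method of \cite{vG} gives equations of degree $16$ for the moduli space only up to genus five. Nevertheless {\em there is an equation of degree $16$ in genus six}. In Theorem \ref{thmC} we obtain it from the Barnes-Wall lattice, by a closed formula which also covers $g=3,4,5$. The same construction provides equations of bidegree $(10,6)$ for the universal Kummer variety for $g=3,4,5$ (Proposition \ref{sextic}). Their coefficients have lower degree than those of all the equations in \cite{RSSS} and \cite{vG}. It also provides modular forms of weight $8$ which vanish on the Jacobian locus in genus $4,5,6,7$, and we prove that these are not identically zero (Proposition \ref{sj}).

In genus three the equation of degree $16$ is well known, and its description by binary codes is due to Runge \cite{R}. Freitag and Oura \cite{FO} used codes to find an equation of degree $24$ in genus four. The passage from theta relations to Kummer equations by a Fourier-Jacobi expansion is taken from \cite{RSSS} and \cite{DS}. Forms of weight $8$ vanishing on Jacobians of genus five were constructed in \cite[6.3]{vG}. Explicit forms of much higher weight, whose common zero locus has the Jacobian locus as a component, are given for every genus in \cite{FGS}.

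\section{Basics}

\subsection{Theta functions}\label{theta}
Let $G=\FF_2^g$ and let $\cH_g$ be the Siegel space. For $\sigma\in G$ the second order theta function is
$$
\Theta[\sigma](\tau,z)\,=\,\sum_{n\in\ZZ^g,\ n\equiv\sigma\,(2)}
\exp\big(\tfrac{\pi i}{2}\,n\tau\,{}^tn+2\pi i\,n\,{}^tz\big).
$$
We write $\Theta_\tau(z)$ for the vector of these $2^g$ functions. They are even and linearly independent as functions of $z$.

If $\psi=(\psi_1,\ldots,\psi_g)$ is a map from a finite set $E$ to $G$, then
\begin{equation}\label{fourier}
\prod_{a\in E}\Theta[\psi(a)](\tau,0)\,=\,
\sum_{v_j\in\ZZ^E,\ v_j\equiv\psi_j\,(2)}
\exp\Big(\tfrac{\pi i}{2}\sum_{j,k}(v_j\cdot v_k)\tau_{jk}\Big).
\end{equation}
Thus the Fourier coefficient at a symmetric matrix $A$ counts the lifts $(v_1,\ldots,v_g)$ of $\psi$ with Gram matrix $A$.

For $\tilde\tau=\left(\begin{smallmatrix}\tau&{}^tz\\ z&t\end{smallmatrix}\right)\in\cH_{g+1}$ and $\xi=\exp(\pi it/2)$, the defining series give
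\begin{equation}\label{fj}
\begin{aligned}
\Theta[\sigma0](\tilde\tau,0)&=\Theta[\sigma](\tau,0)+O(\xi^4),\\
\Theta[\sigma1](\tilde\tau,0)&=2\xi\,\Theta[\sigma](\tau,z/2)+O(\xi^9).
\end{aligned}
\end{equation}

\subsection{The universal Kummer variety}
Let $\bu=(u_\sigma)$ and $\bx=(x_\sigma)$ be variables indexed by $G$. The ideal $\cI_g\subset\CC[\bu,\bx]$ of the universal Kummer variety is generated by the bihomogeneous $F$ with $F(\Theta_\tau(0),\Theta_\tau(z))=0$ for all $\tau$ and $z$. We call such an equation {\em non-trivial} if $F(\Theta_\tau(0),\bx)\neq0$ for general $\tau$. An equation for the moduli space is a homogeneous polynomial which vanishes in all the points $\Theta_\tau(0)$.

\subsection{The Heisenberg group}
The Heisenberg group $H_g$ acts on $\CC[\bx]$ by sign changes $x_\sigma\mapsto(-1)^{\sigma\cdot\alpha}x_\sigma$ and translations $x_\sigma\mapsto x_{\sigma+\alpha}$. The quadrics
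$$
Q[{}^\epsilon_{\epsilon'}]\,=\,\sum_\sigma(-1)^{\sigma\cdot\epsilon'}x_\sigma x_{\sigma+\epsilon}
\qquad(\epsilon\cdot\epsilon'=0)
$$
are a basis of $\CC[\bx]_2$ consisting of eigenvectors with distinct characters. The invariant quartics have the basis
$$
P_T\,=\,\sum_{\rho\in G}x_\rho x_{\rho+\alpha}x_{\rho+\beta}x_{\rho+\alpha+\beta},
\qquad T=\langle\alpha,\beta\rangle,
$$
indexed by the $(2^g+1)(2^g+2)/6$ subgroups $T\subset G$ of order at most four. We use the index $0$ for the trivial subgroup.

The normalizer $\cN_g$ of $H_g$ in $GL(\CC[\bx]_1)$ contains $GL(G)$, which permutes the variables. For each symmetric integral bilinear form $B$ it also contains the substitution $D_B:x_\sigma\mapsto i^{B(\sigma,\sigma)}x_\sigma$. Up to scalars, $\cN_g$ acts on the invariant quartics through an irreducible representation of $Sp(2g,\FF_2)$, see \cite[3.9]{vG}.

\subsection{Generalized Igusa equations}\label{known}
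Let $\CC[\bp]$ be the polynomial ring in variables $p_T$, and let $x^*:\CC[\bp]\to\CC[\bx]$ be the substitution $p_T\mapsto P_T$. The generalized Igusa equations of degree $d$ are the non-zero elements of
$$
K_{g,d}\,:=\,\ker\big(x^*:\CC[\bp]_d\longrightarrow\CC[\bx]_{4d}\big).
$$
This space is a representation of $Sp(2g,\FF_2)$. We use the following results from \cite{vG}.

\begin{itemize}
\item[(a)] For $g=2$ the kernel of $x^*$ is generated by the Igusa quartic. For $g=4$ one has $\dim K_{4,4}=510$ (\cite[3.5, 3.6, 3.8]{vG}).
\item[(b)] An invariant quartic vanishes on the Kummer variety of $\tau$ if and only if it is singular in $\Theta_\tau(0)$ (\cite[2.5]{vG}).
\item[(c)] For $R\in K_{g,d}$, the polynomial
$$
F_R\,=\,\sum_T\frac{\partial R}{\partial p_T}\big(P(\bu)\big)\,P_T(\bx)
$$
satisfies $(\partial F_R/\partial x_\sigma)(\bu,\bu)=0$ for all $\sigma$, and hence lies in $\cI_g$ (\cite[3.4]{vG}).
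\end{itemize}

\subsection{Polynomials defined by quadratic maps}\label{mphi}
From now on $E=\FF_2^4$, with coordinates $a_1,\ldots,a_4$. For a map $\phi:E\to G$ of degree at most two we define
$$
M_\phi\,:=\,\sum_{\ell}\ \prod_{a\in E}x_{\phi(a)+\ell(a)}\quad\in\CC[\bx]_{16},
$$
where $\ell$ runs over the affine maps $E\to G$. This polynomial does not change if one adds an affine map to $\phi$, or composes $\phi$ with an element of $GL(E)$.

\section{Generalized Igusa quartics}

\subsection{Restriction to a hyperplane}\label{restr}
Let $G'\subset G$ be the hyperplane $\sigma_g=0$, and put $x'_\sigma=x_{\sigma0}$ and $y_\sigma=x_{\sigma1}$ for $\sigma\in\FF_2^{g-1}$. We call $T$ and $p_T$ {\em inner} if $T\subset G'$, and {\em outer} otherwise. For inner $T$ we have
$$
P_T(\bx)\,=\,P_T(\bx')+P_T(\by).
$$
An outer $T$ can be written as $\langle(\alpha,0),(\beta,1)\rangle$, and then
$$
P_T(\bx)\,=\,2\sum_{\rho}x'_\rho x'_{\rho+\alpha}\,y_{\rho+\beta}\,y_{\rho+\alpha+\beta}.
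$$
The outer $P_T$ are $H_{g-1}$-invariants of bidegree $(2,2)$. So they are linearly independent elements of the span of the products $Q[{}^\epsilon_{\epsilon'}](\bx')Q[{}^\epsilon_{\epsilon'}](\by)$. These products are linearly independent over $\CC[\bx']$, hence so are the outer $P_T$.

Let $\res(R)$ be obtained from $R\in\CC[\bp]$ by setting the outer variables to zero. Putting $\by=0$ shows that
$$
\res(K_{g,d})\,\subset\,K_{g-1,d}.
$$
The group $\cN_{g-1}$, acting simultaneously on $\bx'$ and $\by$, is a subgroup of $\cN_g$. It preserves the span of the inner $P_T$ and the span of the outer $P_T$. Therefore $\res(K_{g,d})$ is a subrepresentation of $K_{g-1,d}$.

\subsection{Lemma}\label{descent}
Let $d\geq 3$ and $g>2(d-2)$. If $K_{g,d}\neq0$ and $K_{g-1,d-1}=0$, then $\res(K_{g,d})\neq0$.

\ts
The constant vector fields which annihilate $K_{g,d}$ form a proper subrepresentation of the dual of $\CC[\bp]_1$. By irreducibility it is zero. Hence some $R\in K_{g,d}$ contains a monomial $p_0p_{T_2}\cdots p_{T_d}$. The subspace $T_2+\cdots+T_{d-1}$ has dimension at most $2(d-2)<g$. After applying an element of $GL(G)$ we may assume that it lies in $G'$. Then the monomial has at most one outer factor.

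Write the part of $R$ which is linear in the outer variables as $\sum_{T\,\mathrm{outer}}C_Tp_T$. The terms of degree two in $\by$ in the identity $x^*R=0$ give
$$
\sum_{T\,\mathrm{outer}}C_T\big(P(\bx')\big)\,P_T(\bx)\,=\,0.
$$
By Section \ref{restr}, each $C_T$ lies in $K_{g-1,d-1}=0$. So our monomial has no outer factor, and it occurs in $\res(R)$.
\qed

\subsection{Proposition}\label{cubics}
For all $g\geq2$ and $d\leq3$ we have $K_{g,d}=0$.

\ts
It suffices to treat $d=3$, since a relation may be multiplied by a variable. The case $g=2$ is \ref{known}(a). Lemma \ref{descent} gives the induction step for $g\geq3$.
\qed

\medskip
The next lemma gives an obstruction to extending a quartic to the next dimension.

\subsection{Lemma}\label{obstr}
Let $g\geq3$ and $R\in K_{g,4}$. Then $\res(R)$ contains no monomial $p_0p_{T}p_{T'}p_{T''}$ in which $T,T',T''$ all have order four.

\ts
Put $y_0=t$ and $y_\sigma=0$ for $\sigma\neq0$. Then $P_0$ becomes $P_0(\bx')+t^4$, and the other inner $P_T$ become $P_T(\bx')$. An outer $P_T$ becomes $2t^2(x'_\beta)^2$ if $T=\langle(\beta,1)\rangle$, and zero otherwise. The coefficient of $t^4$ in $x^*R=0$ is therefore an identity
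$$
\frac{\partial\res(R)}{\partial p_0}\big(P(\bx')\big)
\,+\,\sum_{\alpha,\beta}C_{\alpha\beta}\big(P(\bx')\big)\,(x'_\alpha x'_\beta)^2\,=\,0,
$$
with quadratic forms $C_{\alpha\beta}$ in the inner variables.

We average this identity over the translations. These fix the $P_T(\bx')$, and the average of $(x'_\alpha x'_\beta)^2$ is $2^{1-g}P_{\langle\alpha+\beta\rangle}(\bx')$. Since $K_{g-1,3}=0$, we obtain
$$
\frac{\partial\res(R)}{\partial p_0}\,=\,-2^{1-g}\sum_{\alpha,\beta}C_{\alpha\beta}\,p_{\langle\alpha+\beta\rangle}.
$$
Every monomial on the right has a factor $p_T$ with $T$ of order at most two.
\qed

\subsection{The case $g=4$}\label{g4}
We identify $G$ with the $2\times2$ matrices over $\FF_2$, with standard basis $e_{ij}$. Define
$$
L\,:=\,\sum_{\alpha,\beta\in G}\ \prod_{a_1,a_2\in\FF_2}
p_{\langle\alpha+a_1e_{11}+a_2e_{21},\ \beta+a_1e_{12}+a_2e_{22}\rangle}.
$$
Let $L'$ be obtained from $L$ by transposing all matrices, and put $R_4:=L-L'$. The only monomial of $L$ which is divisible by $p_0$ is
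$$
\mu\,=\,p_0\,p_{\langle e_{11},e_{12}\rangle}\,p_{\langle e_{21},e_{22}\rangle}\,
p_{\langle e_{11}+e_{21},\,e_{12}+e_{22}\rangle}.
$$
It differs from its transpose, so $\mu$ occurs in $R_4$.

\subsection{Proposition}\label{irred}
The polynomial $R_4$ is a generalized Igusa quartic, and the representation $K_{4,4}$ is irreducible.

\ts
Let $\phi(a)=\sum_{i,j=1}^2a_ia_{j+2}\,e_{ij}$. In each factor of $L$ we substitute
$$
P_{\langle\gamma,\delta\rangle}\,=\,\sum_\rho\ \prod_{a_3,a_4}x_{\rho+a_3\gamma+a_4\delta}.
$$
Expanding the product amounts to choosing a function $\rho(a_1,a_2)$ with values in $G$. Such a function is uniquely the sum of an affine function and a term $a_1a_2c$ with $c\in G$. Hence
$$
x^*L\,=\,\sum_{c\in G}M_{\phi+a_1a_2c}.
$$
For $c=(c_{ij})$, the substitution $a_{j+2}\mapsto a_{j+2}+c_{1j}a_2+c_{2j}a_1$ $(j=1,2)$ transforms $\phi$ into $\phi+a_1a_2c$, up to a linear map. So $x^*L=16M_\phi$. Transposing the values of $\phi$ has the same effect as exchanging $(a_1,a_2)$ with $(a_3,a_4)$. Thus also $x^*L'=16M_\phi$, and $x^*R_4=0$.

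The substitution $D_B$ multiplies $P_{\langle\alpha,\beta\rangle}$ by $(-1)^{B(\alpha,\alpha)+B(\beta,\beta)+B(\alpha,\beta)}$. So all monomials in $\CC[\bp]$ are eigenvectors for the $D_B$, and the character of $\mu$ is
$$
B\,\longmapsto\,(-1)^{B(e_{11},e_{22})+B(e_{12},e_{21})}.
$$
As $\mu$ occurs in $R_4$, this character occurs in some irreducible summand of $K_{4,4}$.

The linear forms on the symmetric bilinear forms on $G$ are the quadratic forms on the dual of $G$. Our character corresponds to $e_{11}e_{22}+e_{12}e_{21}$, whose $GL(G)$-orbit has
$$
|GL(4,\FF_2)|\,/\,|O^+(4,\FF_2)|\,=\,20160/72\,=\,280
$$
elements. The summand therefore has dimension at least $280$. The degrees below $510$ of the irreducible characters of $Sp(8,\FF_2)$ are $1$, $35$, $51$, $85$, $119$, $135$ and $238$, see \cite{Atlas}. Since $\dim K_{4,4}=510$, the summand is all of $K_{4,4}$.
\qed

\subsection{Theorem}\label{thmA}
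Generalized Igusa quartics exist if and only if $g\in\{2,3,4\}$.

\ts
For $g=1$ the two invariant quartics are algebraically independent. For $g=2,3,4$ see \cite[3.6--3.8]{vG}.

Suppose that $K_{5,4}\neq0$. By Lemma \ref{descent} and Proposition \ref{cubics}, $\res(K_{5,4})$ is a non-zero subrepresentation of $K_{4,4}$. By Proposition \ref{irred} it then contains $R_4$. But $R_4$ contains the monomial $\mu$, which contradicts Lemma \ref{obstr}. Hence $K_{5,4}=0$.

For $g\geq6$, Lemma \ref{descent} and Proposition \ref{cubics} show that $K_{g-1,4}=0$ implies $K_{g,4}=0$.
\qed

\section{Generalized Igusa equations of higher degree}

\subsection{Tensors}\label{tensors}
To bound $d(g)$ from below we compute the norm of the gradient in \ref{known}(c). Put $N=2^g$ and $W=\CC[\bx]_1$. We give $W$ the Hermitian product, antilinear in the first argument, for which the $x_\sigma$ are orthonormal. Polynomials are viewed as symmetric tensors.

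For $m=(\epsilon,\epsilon')\in G\times G$ define a unitary operator $w_m$ and a vector $b_m$ by
$$
w_mx_\sigma=(-1)^{\sigma\cdot\epsilon'}x_{\sigma+\epsilon},\qquad
b_m=N^{-1/2}\sum_\sigma x_\sigma\otimes w_mx_\sigma.
$$
The $b_m$ are an orthonormal basis of $V:=W\otimes W$. They are eigenvectors for $H_g$, with distinct characters of order at most two. So the $b_m\otimes b_m$ are an orthonormal basis of the invariants in $W^{\otimes4}$, a space which is studied in detail in \cite{ZKGG}. Expanding $b_m$ and $b_n$ gives, for $y,z\in W$,
\begin{equation}\label{swap}
\big\langle b_n\otimes z,\ (2\,3)(b_m\otimes y)\big\rangle\,=\,N^{-1}\langle w_m^*z,\ w_n^*y\rangle.
\end{equation}
Here and below, permutations act on the tensor factors. We write $\Alt_j$ for the orthogonal projection onto the tensors which are alternating in the factors $1,\ldots,j$.

\subsection{Lemma}\label{alt}
Let $v\in W^{\otimes r}$ be symmetric and let $U_1,\ldots,U_r$ be unitary operators on $W$. For $1\leq j\leq r$ we have
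$$
\binom rj\,\big\|\Alt_j(U_1\otimes\cdots\otimes U_r)v\big\|^2\,\leq\,\frac{r^j}{(j!)^2}\,\|v\|^2.
$$

\ts
Let $\nu_j=\|\Alt_j(U_1\otimes\cdots\otimes U_r)v\|^2$, so $\nu_1=\|v\|^2$. Let $j\geq2$. Neither $\nu_{j-1}$ nor $\nu_j$ depends on $U_{j+1},\ldots,U_r$, so to compare them we may take these operators equal to $U_j$. Then $z=\Alt_{j-1}(U_1\otimes\cdots\otimes U_r)v$ is alternating in the first $j-1$ factors and symmetric in the others. With $c=\langle z,(1\,j)z\rangle$ we get
$$
j\nu_j\,=\,\nu_{j-1}-(j-1)c.
$$
The symmetrization of $z$ in the factors $1,j,j+1,\ldots,r$ has squared norm $(\nu_{j-1}+(r-j+1)c)/(r-j+2)$. Hence $c\geq-\nu_{j-1}/(r-j+1)$, and so
$$
\nu_j\,\leq\,\frac{r}{j(r-j+1)}\,\nu_{j-1}.
$$
The lemma follows by multiplying these inequalities.
\qed

\subsection{Proposition}\label{lower}
Let $F\in\CC[\bu,\bx]$ be non-zero, of bidegree $(k,4)$, and Heisenberg invariant in $\bx$. If $(\partial F/\partial x_\sigma)(\bu,\bu)=0$ for all $\sigma$, then $k>2^{2g/5}$.

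\ts
We view $F$ as a tensor $f\in W^{\otimes4}\otimes W^{\otimes k}$ which is symmetric in the first four and in the last $k$ factors, and we scale it to norm one. The hypothesis says that the symmetrization of $f$ in the factors $2,\ldots,k+4$ is zero. Take its Hermitian product with $f$ and collect the permutations into double cosets. This gives
\begin{equation}\label{gram}
\sum_{j=0}^3\binom3j\binom kj\langle f,\pi_jf\rangle\,=\,0,
\end{equation}
where $\pi_j$ exchanges $j$ of the factors $2,3,4$ with $j$ of the last $k$ factors, and terms with $j>k$ are absent.

By invariance, $f=\sum_mb_m\otimes b_m\otimes f_m$. With $\pi_1=(4\,5)$, formula \eqref{swap} gives $\langle f,\pi_1f\rangle=1/N$. If $k\geq2$, write $f_m=\sum_nb_n\otimes f_{mn}$. With $\pi_2=(3\,5)(4\,6)$ we get $\langle f,\pi_2f\rangle=\sum_m\|f_{mm}\|^2\geq0$. So \eqref{gram} forces $k\geq3$ and
\begin{equation}\label{ineq}
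N+\binom k3\kappa\,\leq\,0,\qquad\mbox{where}\quad\kappa:=N\langle f,\pi_3f\rangle.
\end{equation}
With $\pi_3=(2\,7)(3\,5)(4\,6)$, formula \eqref{swap} gives
\begin{equation}\label{kappa}
\kappa\,=\,\sum_{m,n}\langle w_m^*f_{nm},\ w_n^*f_{mn}\rangle,
\end{equation}
where the operators act on the first factor of $f_{nm}$ and of $f_{mn}$.

We now bound $\kappa$ from below. Let $r=\lfloor k/3\rfloor$, and divide the factors $5,\ldots,3r+4$ into $r$ consecutive triples. On each triple apply the unitary map $b_n\otimes y\mapsto b_n\otimes w_n^*y$. On the first four factors replace $b_m\otimes b_m$ by $b_m$. This turns $f$ into a unit vector
$$
h\,\in\,V\otimes(V\otimes W)^{\otimes r}\otimes W^{\otimes(k-3r)},
$$
which is invariant under permutations of the $r$ blocks $V\otimes W$. Number the copies of $V$ by $0,\ldots,r$, and let the symmetric group $\mathfrak S_{r+1}$ act on these copies only. Then \eqref{kappa} says that $\kappa=\langle h,(0\,1)h\rangle$, and so
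$$
r\kappa\,=\,\langle h,Xh\rangle,\qquad X=(0\,1)+\cdots+(0\,r).
$$

Let $h=\sum_\lambda h_\lambda$ be the isotypic decomposition under the subgroup $\mathfrak S_r$ which fixes $0$. Let $l(\lambda)$ be the number of rows of the Young diagram $\lambda$. The Jucys-Murphy element $X$ commutes with $\mathfrak S_r$. Its eigenvalues on the isotypic component of type $\lambda$ are contents of boxes which can be added to $\lambda$, see \cite{OV}. In particular they are at least $-l(\lambda)$. Thus
$$
-r\kappa\,\leq\,\sum_\lambda l(\lambda)\|h_\lambda\|^2\,=\,\sum_{j=1}^r\eta_j,
\qquad\eta_j:=\sum_{l(\lambda)\geq j}\|h_\lambda\|^2\,\leq\,1.
$$

Consider the sum of the alternating projections for all $j$-element subsets of $\{1,\ldots,r\}$. It is central in $\CC[\mathfrak S_r]$, so it acts on each irreducible representation by a non-negative scalar. If $l(\lambda)\geq j$, each summand is a non-zero projection, so the scalar is at least one. Hence $\eta_j\leq\binom rj\|\Alt_jh\|^2$.

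By the invariance of $h$, alternating the copies of $V$ in the first $j$ blocks has the same effect as alternating the copies of $W$ in these blocks. Expand $h$ in the bases $b_m$ of the copies of $V$ and in the standard basis of $W^{\otimes(k-3r)}$. Each coefficient has the form $(w_{m_1}^*\otimes\cdots\otimes w_{m_r}^*)v$ with $v$ symmetric. Lemma \ref{alt} therefore gives
$$
\eta_j\,\leq\,r^j/(j!)^2.
$$

We finish as in Hammersley's estimate for monotone subsequences \cite{H}. The $\eta_j$ with $j\leq e\sqrt r$ add up to at most $e\sqrt r$. For $j>e\sqrt r$, Stirling's inequality gives
$$
\eta_j\,\leq\,\frac1{2\pi}\Big(\frac{e\sqrt r}{j}\Big)^{2j}\,\leq\,\frac1{2\pi}\,e^{-2(j-e\sqrt r)},
$$
and these terms add up to less than $1/5$. Hence $-r\kappa\leq3\sqrt r$. As $r\geq(k-2)/3$, inequality \eqref{ineq} yields
$$
N\,\leq\,\frac3{\sqrt r}\binom k3\,\leq\,\frac{\sqrt3}2\,k(k-1)\sqrt{k-2}\,<\,k^{5/2}.
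$$
\qed

\subsection{Theorem}\label{thmB}
For $g\geq2$ we have $d(g)>1+\frac14\,2^{2g/5}$.

For $g\geq13$ we have $d(g)\leq2^{2g/3}$, and $\cI_g$ contains a non-trivial equation of bidegree $(k,4)$ with $k<4\cdot2^{2g/3}$ which is Heisenberg invariant in $\bx$.

\ts
Let $R$ be a generalized Igusa equation of degree $d(g)$. Its non-zero partial derivatives are not in the kernel of $x^*$, so $F_R\neq0$. The lower bound follows from \ref{known}(c) and Proposition \ref{lower}.

Let $g\geq13$ and $d=\lfloor N^{2/3}\rfloor$. Then $N^{1/3}>20$, so $4d<N/5$ and $d^3>0.99\,N^2$. We have
$$
\dim\CC[\bp]_d\geq\frac{(N^2/6)^d}{d!},\qquad
\dim\CC[\bx]_{4d}\leq\frac{(N+4d)^{4d}}{(4d)!}.
$$
Since $n!\,(e/n)^n$ increases with $n$, we also have $(4d)!/d!\geq(256\,d^3/e^3)^d$. Therefore
$$
\left(\frac{\dim\CC[\bp]_d}{\dim\CC[\bx]_{4d}}\right)^{1/d}
\geq\,\frac{256\,d^3N^2}{6e^3(N+4d)^4}\,>\,\frac{256\cdot0.99}{6e^3\,(1.2)^4}\,>\,1,
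$$
and $K_{g,d}\neq0$.

Finally write $F_R=\sum c_T(\bu)P_T(\bx)$. Let $\partial$ be a monomial in the $\partial/\partial u_\sigma$, of least possible order, such that some $\partial c_T$ does not vanish identically on the moduli space. It exists because $F_R\neq0$. Apply $\partial$ to the identities
$$
\sum_Tc_T(\bu)\,\frac{\partial P_T}{\partial x_\sigma}(\bu)\,=\,0
$$
and put $\bu=\Theta_\tau(0)$. By minimality, only the terms with $\partial c_T$ remain. So the non-trivial polynomial $\sum(\partial c_T)(\bu)P_T(\bx)$ lies in $\cI_g$, by \ref{known}(b).
\qed

\subsection{Remark}
For comparison, Cramer's rule gives the bidegree $(3\cdot2^g,4)$, see \cite[2.4]{vG}.

We have not been able to close the gap between the exponents $2/5$ and $2/3$. Note also that Theorem \ref{thmA} and Proposition \ref{lower} concern identities which hold for all $\bu$, and not only on the moduli space. They do not decide whether $\cI_g$ contains some other equation of bidegree $(12,4)$ for $g\geq6$.

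\section{Equations for the moduli space}

\subsection{Quadratic functions}
Let $\cR_1\subset\cR_2$ be the spaces of functions $E\to\FF_2$ of degree at most one and at most two. These Reed-Muller codes are dual to each other. The weight of a function is the size of its support. The quotient $\cQ=\cR_2/\cR_1$ has the basis $a_ia_j$, $i<j$. Half the weight, taken modulo two, is the non-degenerate quadratic form
$$
q\Big(\sum c_{ij}a_ia_j\Big)\,=\,c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23}
$$
on $\cQ$. The functions with $q=1$ have weight $6$ or $10$.

In a quadratic space over $\FF_2$ with polar form $(\ ,\ )$, a vector $w$ with $q(w)=1$ defines the orthogonal transvection $t_w(v)=v+(v,w)w$. We put
$$
\omega=a_1a_4+a_2a_3,\qquad\iota=t_\omega.
$$
Then $\iota$ exchanges $a_1a_4$ and $a_2a_3$, and it fixes the other four basis elements. As $M_\phi$ depends only on the class of $\phi=(\phi_1,\ldots,\phi_g)$ in $\cQ^g$, we can define
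$$
\Delta_\phi\,:=\,M_\phi-M_{\iota\phi}\quad\in\CC[\bx]_{16}.
$$

\subsection{The Barnes-Wall lattice}\label{bw}
The Barnes-Wall lattice is
$$
\Lambda=\Big\{v\in\ZZ^E:\ v\bmod2\in\cR_1,\quad\sum_av_a\equiv0\bmod4\Big\},
$$
with inner product $\frac12\,v\cdot w$. Its dual $\Lambda^*$ is generated by $(\frac12,\ldots,\frac12)$ and the integral vectors whose reduction lies in $\cR_2$. The group $D=\Lambda^*/\Lambda\cong\FF_2^8$ carries the non-degenerate quadratic form $q(v)=\frac12\,v\cdot v\bmod2$, with polar form $v\cdot w\bmod2$.

Let $s\in D$ be the class of $(2,0,\ldots,0)$. Then $q(s)=0$, and $s^\perp$ consists of the classes of integral vectors. Reduction modulo two is an isometry $s^\perp/\langle s\rangle\cong\cQ$. In particular $O(D)=O^+(8,\FF_2)$.

It is known that $\mathrm{Aut}(\Lambda)\cong2^{1+8}_+.\,\Omega^+(8,2)$, where $\Omega^+(8,2)$ is the simple subgroup of index two in $O^+(8,\FF_2)$; see \cite[Ch.~4, \S10]{CS} or \cite[1.1]{Sh}. The subgroup $GL(E)$ acts faithfully on $\cQ$, so the image of $\mathrm{Aut}(\Lambda)$ in $O(D)$ is not a $2$-group. The image thus has $\Omega^+(8,2)$ as a composition factor, and hence has index at most two. All transvections are conjugate in $O(D)$ by Witt's theorem. It follows that {\em any product of two transvections of $D$ is induced by an automorphism of $\Lambda$}.

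\subsection{Proposition}\label{vanish}
If $\phi_1,\ldots,\phi_g$ are linearly independent in $\cQ$, then $\Delta_\phi(\Theta_\tau(0))=0$ for all $\tau\in\cH_g$.

\ts
For $\lambda=(\lambda_1,\ldots,\lambda_g)\in D^g$ let
$$
\vartheta_\lambda(\tau)\,=\,\sum_{v_j\in\lambda_j}\exp\Big(\tfrac{\pi i}2\sum_{j,k}(v_j\cdot v_k)\tau_{jk}\Big).
$$
This series depends only on the $\mathrm{Aut}(\Lambda)$-orbit of $\lambda$. By \eqref{fourier}, $M_\phi(\Theta_\tau(0))$ is the sum of the $\vartheta_\lambda(\tau)$ over the $2^g$ lifts $\lambda\in(s^\perp)^g$ of $\phi$. Fix a lift $\tilde\omega\in s^\perp$ of $\omega$. Then $t_{\tilde\omega}$ maps the lifts of $\phi$ bijectively to those of $\iota\phi$. So it suffices to show that $\vartheta_{t_{\tilde\omega}\lambda}=\vartheta_\lambda$ for each lift $\lambda$.

Since the $\phi_j$ are independent, the $\lambda_j$ lie in a complement $U$ of $\langle s\rangle$ in $s^\perp$. The space $U\cong\cQ$ is non-degenerate. So $U^\perp$ is a non-degenerate plane, and it contains a vector $w$ with $q(w)=1$. Now $t_w\lambda=\lambda$, hence $t_{\tilde\omega}\lambda=t_{\tilde\omega}t_w\lambda$. By Section \ref{bw}, this is in the orbit of $\lambda$.
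\qed

\subsection{Theorem}\label{thmC}
Let $3\leq g\leq6$, and let $\phi$ consist of the first $g$ of the functions
$$
a_1a_2,\quad a_1a_3,\quad a_1a_4,\quad a_2a_3,\quad a_2a_4,\quad a_3a_4.
$$
Then $\Delta_\phi$ is a non-zero equation of degree $16$ for the moduli space in genus $g$. Moreover, its gradient is non-zero in $\Theta_\tau(0)$ for general $\tau$.

\ts
By Proposition \ref{vanish} we only have to prove the last statement. We differentiate with respect to $x_{\bf1}$, where ${\bf1}=(1,\ldots,1)$. By \eqref{fourier}, the Fourier coefficient of $(\partial M_\phi/\partial x_{\bf1})(\Theta_\tau(0))$ at a matrix $A$ counts the triples $(\psi,b,v)$ of the following kind:
\begin{itemize}
\item $\psi:E\to G$ differs from $\phi$ by an affine map;
\item $b\in E$ and $\psi(b)={\bf1}$;
\item $v=(v_1,\ldots,v_g)$ is an integral lift of the restriction of $\psi$ to $E\setminus\{b\}$, with Gram matrix $A$.
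\end{itemize}

Take $\psi=\phi$ and $b=1111$. Let $v_j$ have entries $\pm1$ in the three other points of the support of $\phi_j$, and zero elsewhere. The supports of $v_1,v_2,v_3$ meet pairwise in the three distinct points $1110$, $1101$ and $1011$. So we can choose the signs such that the Gram matrix satisfies
$$
A_{jj}=3\quad\mbox{for all }j,\qquad A_{12}A_{13}A_{23}=-1.
$$
For this $A$, the coefficient coming from $M_\phi$ is positive.

Suppose that $(\psi,b,v)$ is a triple for $\iota\phi$ with the same matrix $A$. As $A_{jj}=3$, the entries of $v_j$ are $0$ or $\pm1$, and $\psi_j$ has weight four. The classes of $\psi_1,\psi_2,\psi_3$ are $a_1a_2$, $a_1a_3$ and $a_2a_3$. The functions of weight four in the class of $a_ia_j$ are the products $(a_i+c)(a_j+c')$ with $c,c'\in\FF_2$. So the supports of $\psi_1,\psi_2,\psi_3$ are the planes $\{a_i=b_i,\ a_j=b_j\}$ with $1\leq i<j\leq3$. Then the supports of $v_1,v_2,v_3$ meet pairwise in the single point $b+0001$, which gives $A_{12}A_{13}A_{23}=1$. This is a contradiction, so the coefficient coming from $M_{\iota\phi}$ is zero.
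\qed

\subsection{Sextic equations for the universal Kummer variety}
Let $g\in\{3,4,5\}$, and let $\psi_1,\ldots,\psi_g$ be the first $g$ of the functions
$$
a_1a_4,\quad a_1(a_2+a_4),\quad a_1(a_3+a_4),\quad(a_1+a_2)a_4,\quad(a_1+a_3)a_4.
$$
Put $\psi=(\psi_1,\ldots,\psi_g,\omega):E\to\FF_2^{g+1}$. Its components are independent in $\cQ$. In $\Delta_\psi$ we rename the variables $x_{\sigma0}$ and $x_{\sigma1}$ as $u_\sigma$ and $x_\sigma$. Since $\iota\omega=\omega$, and since all functions in the class of $\omega$ have weight $6$ or $10$, we can write
$$
\Delta_\psi\,=\,F_{10,6}+F_{6,10},
$$
where the indices are the bidegrees in $(\bu,\bx)$.

\subsection{Proposition}\label{sextic}
For $g=3,4,5$, the polynomial $F_{10,6}$ is a non-trivial equation for the universal Kummer variety.

\ts
We insert \eqref{fj} in the identity $\Delta_\psi(\Theta_{\tilde\tau}(0))=0$ from Proposition \ref{vanish}. The coefficient of $\xi^6$ is $2^6F_{10,6}(\Theta_\tau(0),\Theta_\tau(z/2))$. Hence $F_{10,6}\in\cI_g$.

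Consider the monomial $\prod_ax_{\psi(a)}$ of $M_\psi$. The functions $\psi_1,\psi_2,\psi_3$ have weight four, and their supports have only the point $1001$ in common. The classes $\iota\psi_1,\iota\psi_2,\iota\psi_3$ do not involve $a_4$. Functions of weight four in these classes are then independent of $a_4$, so their supports have an even number of common points. Therefore the monomial does not occur in $M_{\iota\psi}$. As $\omega$ has weight six, it occurs in $F_{10,6}$.

Each $\psi_j$ with $j\leq g$ is non-zero in exactly one of the ten zeros of $\omega$. For $j=1,\ldots,5$ these points are $1111$, $1100$, $1010$, $0101$ and $0011$, and they are distinct. So one of the coefficients $c(\bu)$ of $F_{10,6}$ contains the monomial $u_0^{10-g}u_{e_1}\cdots u_{e_g}$, where the $e_j$ are the standard basis of $G$. By \eqref{fourier}, no other monomial of degree ten has a non-zero Fourier coefficient at the identity matrix. Hence $c(\Theta_\tau(0))$ is not identically zero.
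\qed

\section{Schottky-Jung relations}

\subsection{The Schottky-Jung substitution}
For $\tilde\tau\in\cH_{g+1}$ and $\sigma\in\FF_2^g$ put
$$
y_\sigma(\tilde\tau)\,=\,\Theta[\sigma0](\tilde\tau,e_{g+1}/4).
$$
In terms of the first order theta constants one has, by \cite[2.2, 4.2]{vG},
$$
Q[{}^\epsilon_{\epsilon'}]\big(y(\tilde\tau)\big)\,=\,
\theta[{}^{\epsilon\;0}_{\epsilon'0}](\tilde\tau,0)\,\theta[{}^{\epsilon\;0}_{\epsilon'1}](\tilde\tau,0).
$$
Suppose that $\tilde\tau$ is the period matrix of a curve. The Schottky-Jung relations, recalled in \cite[6.1]{vG}, state that these products equal the values $Q[{}^\epsilon_{\epsilon'}](\Theta_\pi(0))$ up to a common non-zero factor. Here $\pi\in\cH_g$ is a period matrix of a Prym variety of the curve.

\subsection{Proposition}\label{sj}
Let $3\leq g\leq6$ and let $\phi$ be as in Theorem \ref{thmC}. Then $\Delta_\phi(y(\tilde\tau))$ is a non-zero modular form of weight $8$ on $\Gamma_{g+1}(4,8)$ which vanishes on the Jacobian locus.

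\ts
We can write $\Delta_\phi$ as a form of degree eight in the $Q[{}^\epsilon_{\epsilon'}]$. So $\Delta_\phi(y(\tilde\tau))$ is a form of degree $16$ in the first order theta constants, and hence a modular form of weight $8$. In the period matrix of a curve its value is a multiple of $\Delta_\phi(\Theta_\pi(0))=0$.

In the notation of Section \ref{theta} we have
$$
y_\sigma(\tilde\tau)\,=\,\Theta[\sigma](\tau,0)-2\xi^4\,\Theta[\sigma](\tau,z)+O(\xi^{16}).
$$
The coefficient of $\xi^4$ in $\Delta_\phi(y(\tilde\tau))$ is thus
$$
-2\sum_\sigma\frac{\partial\Delta_\phi}{\partial x_\sigma}\big(\Theta_\tau(0)\big)\,\Theta[\sigma](\tau,z).
$$
It is not identically zero, by Theorem \ref{thmC} and the linear independence of the $\Theta[\sigma](\tau,z)$.
\qed

\end{document}
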